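\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{On an elementary solution of the isoperimetric problem
on the Finsler Lobachevsky plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\newpage

\section{Introduction}

A Finsler Lobachevsky plane is the group of orientation-preserving affine maps
of the line, equipped with a left-invariant Finsler metric. Its geodesics are
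described in \cite{Gribanova,ALS}. V.~A.~Myrikova \cite{Myrikova} solved the
isoperimetric problem on this plane for the left-invariant area. The optimal
contours bound copies of the polar of the unit ball, turned through a right
angle, dilated and translated. The unit ball need not be symmetric, smooth or
strictly convex.

The proof in \cite{Myrikova}, the only earlier one known to us, goes through
optimal control. Filippov's theorem gives a minimizer. The extremals of the
Pontryagin maximum principle, including the abnormal and singular ones, are
classified by means of convex trigonometry \cite{Lok}. Multiply traversed
contours are then excluded by a study of two integrals depending on a parameter.

Here we prove the whole theorem (Theorem~\ref{thm:contours}) by a direct
comparison. Given a contour of length $L$ and area $A$, we place a turned copy
of the polar $K$ in the same horizontal strip. We pair the velocity of the
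contour with a boundary point of this copy at the same height. The definition of
the polar and one integration give
\[
L\ \ge\ \lambda A+\iint_K\frac{dp\,dq}{\lambda-p},
\]
where $\lambda$ is determined by the strip. The minimum of the right-hand side
over $\lambda$ is the length of the copy that has area $A$. The same computation
identifies the cases of equality. No existence theorem, necessary condition of
optimality or previously known isoperimetric inequality is used. We need only
Green's formula, calculus for Lipschitz functions of one variable, and basic
facts about plane convex sets. The isoperimetric relations of \cite{Myrikova}
follow (Theorem~\ref{thm:relations}).

The flat counterpart of the theorem is due to Busemann \cite{Busemann}. A recent
extension of it to quasi-Finsler metrics \cite{LP} also uses the maximum
principle.

\section{Acknowledgements}

Both theorems below are Myrikova's, and our contribution is the proof. The idea
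of comparing a curve with a circle lying between the same two parallel lines
comes from E.~Schmidt's proof of the Euclidean isoperimetric inequality
\cite{Schmidt39}; see \cite[\S1-7]{doCarmo}. Schmidt also treated the classical
hyperbolic case \cite{Schmidt40,Schmidt43}, and we claim no novelty when the
unit ball is round. Replacing the Cauchy--Schwarz inequality by the duality
between a body and its polar is a standard step in anisotropic problems.

\section{Geometric statement of the problem}

Let $G=\{(x,y):y>0\}$. Let $\Omega\subset\R^2$ be compact and convex with
$0\in\operatorname{int}\Omega$, and let $\|\cdot\|$ be its Minkowski functional.
We write $K=\Omega^\circ$ for the polar. It too is compact and convex with $0$
in its interior, and
\begin{equation}\label{eq:dual}
\|(\xi,\eta)\|=\max_{(a,b)\in K}(a\xi+b\eta).
\end{equation}

By a \emph{contour} we always mean a simple closed Lipschitz contour, that is, a
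rectifiable Jordan curve $\gamma\subset G$. It bounds a domain $U_\gamma$. Let
$(x(t),y(t))$, $0\le t\le T$, be a Lipschitz parametrization that goes once
around $\gamma$, counterclockwise (sign $+$) or clockwise (sign $-$). Then
\begin{equation}\label{eq:len-area}
\Len_\pm(\gamma)=\int_0^T\frac{\|(\dot x,\dot y)\|}{y}\,dt,\qquad
\Area(U_\gamma)=\iint_{U_\gamma}\frac{dx\,dy}{y^2}
=\pm\int_0^T\frac{\dot x}{y}\,dt.
\end{equation}
The first two equalities are definitions. The last is Green's formula for the
form $dx/y$, which is valid for every rectifiable Jordan curve
\cite[Ch.~10]{Apostol}. A parametrization is \emph{natural} if
$\|(\dot x,\dot y)\|=y$ almost everywhere.

For $g_\circ=(x_\circ,y_\circ)\in G$ and $A_\circ>0$ we consider the two problems
\begin{equation}\label{GP}\tag{GP$_\pm$}
\Len_\pm(\gamma)\to\min,\qquad \Area(U_\gamma)=A_\circ,\qquad g_\circ\in\gamma.
\end{equation}

\section{Passage to the plane of the polar}

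Write
\[
K=\{(p,q):\ m\le p\le M,\ \ g(p)\le q\le f(p)\},\qquad m<0<M.
\]
The function $f$ is concave and $g$ is convex. Both are continuous on $[m,M]$.
On $(m,M)$ they are locally Lipschitz and $g<f$. If a Lipschitz curve
$(p(t),q(t))$ runs counterclockwise along $\partial K$, then $(\dot q,-\dot p)$
is an outer normal to $K$ at $(p,q)$. So \eqref{eq:dual} gives
\begin{equation}\label{eq:normal}
\|(\dot q,-\dot p)\|=p\dot q-q\dot p\qquad\text{a.e. along }\partial K.
\end{equation}

For $c,\lambda\in\R$ and $R\ne0$ consider the change of coordinates
\begin{equation}\label{eq:coord}
x=c+Rq,\qquad y=R(\lambda-p).
\end{equation}
When $\pm R>0$, it is the rotation by $\mp\pi/2$, followed by the dilation by
$|R|$ and the translation by $(c,R\lambda)$. It preserves orientation, and it
maps $K$ into $G$ exactly when $\lambda\in I_\pm$, where
\[
I_+=(M,+\infty),\qquad I_-=(-\infty,m).
\]
In that case we call the image of $\partial K$ a \emph{model contour} of sign
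$\pm$ with parameter $\lambda$. For $\lambda\in I_+\cup I_-$ put
\[
\Phi(\lambda)=\iint_K\frac{dp\,dq}{|\lambda-p|},\qquad
\A(\lambda)=\iint_K\frac{dp\,dq}{(\lambda-p)^2}.
\]
The Jacobian of \eqref{eq:coord} is $R^2$, so a model contour with parameter
$\lambda$ encloses the area $\A(\lambda)$.

\section{Comparison in a strip}

Let $\gamma$ be any contour, and let $y_0<y_1$ be the least and the greatest
value of $y$ on it. Put
\begin{equation}\label{eq:fit}
R(\gamma)=\frac{y_1-y_0}{M-m}>0,\qquad
\lambda(\gamma)=M+\frac{y_0}{R(\gamma)}\in I_+.
\end{equation}
With these values and any $c$, the coordinate $p$ in \eqref{eq:coord} ranges over
exactly $[m,M]$ on $\gamma$. For a model contour of sign $+$, formulas
\eqref{eq:fit} return its own $R$ and $\lambda$.

\begin{proposition}\label{prop:strip}
Let $\gamma$ be a contour, $A=\Area(U_\gamma)$ and $\lambda=\lambda(\gamma)$. Then
\begin{equation}\label{eq:strip}
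\Len_+(\gamma)\ge\lambda A+\Phi(\lambda).
\end{equation}
Moreover, $\gamma$ is a model contour of sign $+$ if and only if
\eqref{eq:strip} is an equality and $A=\A(\lambda)$.
\end{proposition}

\begin{proof}
\emph{The inequality.} In the coordinates just chosen, parametrize $\gamma$
counterclockwise by Euclidean arc length $t\in[0,T]$, so that $p(0)=p(T)=M$.
Choose $\tau$ with $p(\tau)=m$. By \eqref{eq:len-area},
\[
\Len_+(\gamma)=\int_0^T\frac{\|(\dot q,-\dot p)\|}{\lambda-p}\,dt,\qquad
A=\int_0^T\frac{\dot q}{\lambda-p}\,dt.
\]
Put $h(t)=f(p(t))$ for $t\le\tau$ and $h(t)=g(p(t))$ for $t>\tau$. Then
$(p,h)\in K$, so by \eqref{eq:dual}
\begin{equation}\label{eq:point}
\|(\dot q,-\dot p)\|\ge p\dot q-h\dot p\qquad\text{a.e.}
\end{equation}
Divide by $\lambda-p>0$ and integrate. The two terms on the right give
\[
\int_0^T\frac{p\dot q}{\lambda-p}\,dt=\lambda A-\int_0^T\dot q\,dt=\lambda A,
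\qquad
-\int_0^T\frac{h\dot p}{\lambda-p}\,dt
=\int_m^M\frac{f(p)-g(p)}{\lambda-p}\,dp=\Phi(\lambda).
\]
The substitution in the second formula is made on $[0,\tau]$ and $[\tau,T]$
separately, and it does not require $p$ to be monotone. This proves
\eqref{eq:strip}.

\emph{The case of equality.} For a model contour of sign $+$ we already know that
$A=\A(\lambda)$. With its own value of $c$, the point $(p,q)$ runs along
$\partial K$, and $q=h$ wherever $\dot p\ne0$. By \eqref{eq:normal}, equality
holds in \eqref{eq:point}, and hence in \eqref{eq:strip}.

Conversely, let \eqref{eq:strip} be an equality and let $A=\A(\lambda)$. Then
\eqref{eq:point} is an equality for almost every $t$. That is, the nonzero linear
function
\[
\ell_t(a,b)=a\,\dot q(t)-b\,\dot p(t)
\]
attains its maximum over $K$ at $(p(t),h(t))$. Consider such a $t$ in the open
set $J=\{t\in(0,\tau):m<p(t)<M\}$. We have $\dot p(t)\ne0$, since otherwise
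$\ell_t$ could be maximal only where $a=m$ or $a=M$. As the maximum is attained
at the upper end of a vertical chord of $K$, it follows that $\dot p(t)<0$. At
the other points of $(0,\tau)$ the function $p$ has an extremum, so $\dot p=0$
a.e.\ there. Thus $p$ is nonincreasing on $[0,\tau]$, and $J$ is an interval
that $p$ maps onto $(m,M)$.

The function $h$ is locally Lipschitz on $J$. For almost every $t\in J$ the
function $s\mapsto\ell_t(p(s),h(s))$ is maximal and differentiable at $s=t$,
which gives $\dot p\,(\dot q-\dot h)=0$. Hence $\dot q=\dot h$ a.e.\ on $J$, and
$q=f(p)+c_1$ on $J$ for a constant $c_1$. The same argument, with $\dot p>0$,
shows that the times in $(\tau,T)$ with $m<p<M$ form one interval, on which
$q=g(p)+c_2$. Integration by parts now yields
\[
A=-\int_0^T\frac{q\dot p}{(\lambda-p)^2}\,dt
=\A(\lambda)+(c_1-c_2)\int_m^M\frac{dp}{(\lambda-p)^2},
\]
so $c_1=c_2$. The rest of $\gamma$ consists of two simple arcs, possibly points,
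that lie on the lines $p=m$ and $p=M$ and join the ends of the two graphs. They
are therefore the segments between these ends. So in the coordinates $(p,q)$ the
contour is $\partial K+(0,c_1)$, and $\gamma$ is a model contour of sign $+$.
\end{proof}

\section{Further study of the model contours}

\subsection{The functions \texorpdfstring{$\A(\lambda)$, $\Phi(\lambda)$}{A, Phi}}

\begin{proposition}\label{prop:min}
For every $A>0$ the equation $\A(\mu)=A$ has exactly one root in each of $I_+$
and $I_-$. The root in $I_+$ is the unique minimum point of
$\lambda A+\Phi(\lambda)$ on $I_+$.
\end{proposition}

\begin{proof}
On $I_+$ the function $\A$ is continuous, strictly decreasing, and tends to $0$
at infinity. By concavity, $f(p)-g(p)\ge\kappa(M-p)$ on $[0,M]$, where
$\kappa=(f(0)-g(0))/M>0$. Monotone convergence then gives
$\lim_{\mu\downarrow M}\A(\mu)\ge\kappa\int_0^M(M-p)^{-1}dp=+\infty$. So there is
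exactly one root $\mu\in I_+$. Replacing $K$ by $-K$ gives the claim for $I_-$.
Finally, for $\lambda\in I_+$,
\begin{align*}
\bigl(\lambda A+\Phi(\lambda)\bigr)-\bigl(\mu A+\Phi(\mu)\bigr)
&=\iint_K\Bigl(\frac{\lambda-\mu}{(\mu-p)^2}+\frac1{\lambda-p}
  -\frac1{\mu-p}\Bigr)dp\,dq\\
&=(\lambda-\mu)^2\iint_K\frac{dp\,dq}{(\lambda-p)(\mu-p)^2},
\end{align*}
which is positive unless $\lambda=\mu$.
\end{proof}

\subsection{The functions \texorpdfstring{$L_\pm(\lambda)$, $F_\pm(\lambda)$}{L, F}}

This subsection plays no part in the proof of optimality. It expresses the answer
in the notation of \cite{Myrikova}.

Let $S_K$ be the Euclidean area of $K$. Following \cite{Lok}, let
$(\cos_K\theta,\sin_K\theta)$ be the $2S_K$-periodic counterclockwise
parametrization of $\partial K$ in which $\theta$ is twice the area of the sector
swept from the positive $p$-axis. Thus $d\theta=p\,dq-q\,dp$. By
\eqref{eq:normal}, $\theta$ is a bi-Lipschitz function of Euclidean arc length.
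Hence $\cos_K$ and $\sin_K$ are Lipschitz, and for almost every $\theta$
\begin{equation}\label{eq:unit}
\|(\sin_K'\theta,-\cos_K'\theta)\|
=\cos_K\theta\,\sin_K'\theta-\sin_K\theta\,\cos_K'\theta=1.
\end{equation}
For $\lambda\in I_\pm$ define
\begin{equation}\label{eq:LF}
L_\pm(\lambda)=\int_0^{2S_K}\frac{d\theta}{|\lambda-\cos_K\theta|},\qquad
F_\pm(\lambda)=\int_0^{2S_K}\frac{\sin_K'\theta\,d\theta}{|\lambda-\cos_K\theta|}.
\end{equation}
These are the functions $L_\pm,F_\pm$ of \cite{Myrikova}. Indeed,
\eqref{eq:unit} says that $(\sin_K'\theta,-\cos_K'\theta)$ is the point of
$\partial\Omega$ dual to $(\cos_K\theta,\sin_K\theta)$. Its first coordinate is
written there as $\cos_\Omega$ of the corresponding angle.

\begin{proposition}\label{prop:param}
Let $\gamma$ be the model contour of sign $\pm$ given by $c,R,\lambda$. Let
$\theta(t)$ solve $\dot\theta=\lambda-\cos_K\theta$ with any initial value. Then
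\[
x=c+R\sin_K\theta(t),\qquad y=R\bigl(\lambda-\cos_K\theta(t)\bigr),\qquad
0\le t\le L_\pm(\lambda),
\]
is a natural Lipschitz parametrization of $\gamma$ with orientation $\pm$.
Moreover, $\Len_\pm(\gamma)=L_\pm(\lambda)$ and $F_\pm(\lambda)=\pm\A(\lambda)$.
\end{proposition}

\begin{proof}
The function $\lambda-\cos_K\theta$ is Lipschitz, periodic, nowhere zero, and has
sign $\pm$. So $\theta(t)$ is determined for all $t$, is bi-Lipschitz, and
changes by $\pm2S_K$ in time $L_\pm(\lambda)$. Since $R\dot\theta=y$, we have
$(\dot x,\dot y)=y\,(\sin_K'\theta,-\cos_K'\theta)$ a.e. By \eqref{eq:unit} the
parametrization is natural, so $\Len_\pm(\gamma)=L_\pm(\lambda)$. By
\eqref{eq:len-area},
\[
\pm\A(\lambda)=\int_0^{L_\pm(\lambda)}\sin_K'\theta(t)\,dt=F_\pm(\lambda).
\qedhere
\]
\end{proof}

\section{On isoperimetric contours}

\begin{theorem}[Myrikova \cite{Myrikova}]\label{thm:contours}
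Let $g_\circ=(x_\circ,y_\circ)\in G$ and $A_\circ>0$. For each sign and each
$\alpha\in[0,2S_K)$ the equations
\begin{equation}\label{eq:const}
\begin{gathered}
F_\pm(\lambda_\pm)=\pm A_\circ,\qquad
R_\pm=\frac{y_\circ}{\lambda_\pm-\cos_K\alpha},\\
c_{x\pm}=x_\circ-R_\pm\sin_K\alpha,\qquad c_{y\pm}=R_\pm\lambda_\pm
\end{gathered}
\end{equation}
determine $\lambda_\pm\in I_\pm$, $R_\pm$, $c_{x\pm}$, $c_{y\pm}$ uniquely. Let
$\gamma_\pm^\alpha$ be the boundary of $K=\Omega^\circ$, rotated by $\mp\pi/2$,
dilated by $|R_\pm|$ and translated by $(c_{x\pm},c_{y\pm})$.
\begin{enumerate}
\item The solutions of \eqref{GP} are exactly the contours of the family
$\Gamma_\pm(g_\circ,A_\circ)=\{\gamma_\pm^\alpha:0\le\alpha<2S_K\}$.
\item Every contour $\gamma\subset G$ obtained from $\partial K$ by the rotation
by $\mp\pi/2$, a positive dilation and a translation is isoperimetric: it belongs
to $\Gamma_\pm(z,\Area(U_\gamma))$ for every $z\in\gamma$.
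\item The contour $\gamma_\pm^\alpha$ has the following natural Lipschitz
parametrization with orientation $\pm$:
\[
\begin{cases}
x(t)=R_\pm\sin_K\theta(t)+c_{x\pm},\\
y(t)=-R_\pm\cos_K\theta(t)+c_{y\pm},\\
\dot\theta(t)=\lambda_\pm-\cos_K\theta(t),\quad\theta(0)=\alpha,
\end{cases}
\qquad 0\le t\le L_\pm(\lambda_\pm).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:param}, the first equation in \eqref{eq:const} reads
$\A(\lambda_\pm)=A_\circ$. It has a unique root in $I_\pm$ by
Proposition~\ref{prop:min}, and the other constants are then explicit. The model
contours of sign $\pm$ and area $A_\circ$ are those with parameter $\lambda_\pm$.

Let $\gamma$ be any contour of area $A_\circ$, and let $\lambda=\lambda(\gamma)$.
Propositions~\ref{prop:strip} and~\ref{prop:min} give
\begin{equation}\label{eq:chain}
\Len_+(\gamma)\ \ge\ \lambda A_\circ+\Phi(\lambda)\ \ge\
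\lambda_+A_\circ+\Phi(\lambda_+).
\end{equation}
The second inequality is an equality exactly when $\A(\lambda)=A_\circ$. By
Proposition~\ref{prop:strip}, both are equalities exactly when $\gamma$ is a
model contour of sign $+$. So among the contours of area $A_\circ$, the model
contours of sign $+$, and only they, minimize $\Len_+$.

The length $\Len_-$ for $\Omega$ is the length $\Len_+$ for $-\Omega$, whose
polar is $-K$. Rotating $-K$ by $-\pi/2$ is the same as rotating $K$ by $\pi/2$.
So the minimizers of $\Len_-$ at area $A_\circ$ are exactly the model contours of
sign $-$ with that area.

A model contour with parameter $\lambda_\pm$ passes through $g_\circ$ if and only
if
\[
x_\circ=c+R\sin_K\alpha,\qquad y_\circ=R(\lambda_\pm-\cos_K\alpha)
\]
for some $\alpha\in[0,2S_K)$. For each $\alpha$ these equations have the unique
solution $R=R_\pm$, $c=c_{x\pm}$, and $\pm R_\pm>0$. Hence the condition
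$g_\circ\in\gamma$ does not change the minimum, and it selects precisely the
contours $\gamma_\pm^\alpha$. This proves assertion~1. It also proves
assertion~2, because the contours described there are the model contours of
sign $\pm$. Assertion~3 is Proposition~\ref{prop:param}.
\end{proof}

\begin{remark}
The same curves are the only minimizers among all closed Lipschitz curves with a
given nonzero signed area $\int\dot x\,y^{-1}dt$, which is the wider class used
in the control problem of \cite{Myrikova}. Apart from Green's formula,
Proposition~\ref{prop:strip} uses simplicity only for the two arcs on the lines
$p=M$ and $p=m$. On those arcs, equality in \eqref{eq:point} already forces
$\dot q\ge0$ and $\dot q\le0$ respectively.
\end{remark}

\section{On isoperimetric relations}

Put $\mathcal L_\pm=L_\pm\circ F_\pm^{-1}$. The second theorem of
\cite{Myrikova} now takes the following form.

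\begin{theorem}\label{thm:relations}
Every contour $\gamma$ with $\Area(U_\gamma)=A$ satisfies
\begin{equation}\label{eq:iso}
\Len_\pm(\gamma)\ \ge\ \mathcal L_\pm(\pm A)
=\min_{\lambda\in I_\pm}
\Bigl(|\lambda|A+\iint_K\frac{dp\,dq}{|\lambda-p|}\Bigr).
\end{equation}
Equality holds if and only if $\gamma\in\Gamma_\pm(g_\circ,A)$ for some
$g_\circ\in G$.
\end{theorem}

\begin{proof}
The inequality and its equality cases follow from Theorem~\ref{thm:contours} and
Proposition~\ref{prop:param}. The expression as a minimum is the case of equality
in \eqref{eq:chain}, applied to $\Omega$ and to $-\Omega$.
\end{proof}

In particular, $L_\pm=|\lambda|\A+\Phi$ on $I_\pm$, so $L_\pm$ is unbounded at
the finite end of $I_\pm$. By \eqref{eq:LF}, it decreases continuously and
strictly to $0$ as $|\lambda|$ grows, as does $\A$. Hence
$A\mapsto\mathcal L_\pm(\pm A)$ is an increasing bijection of $(0,+\infty)$, and
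\eqref{eq:iso} is equivalent to $A\le\pm\mathcal F_\pm(\Len_\pm(\gamma))$, where
$\mathcal F_\pm=\mathcal L_\pm^{-1}$.

Since $F_+=-\Phi'$ and $L_+=\Phi-\lambda\Phi'$, we also recover the relation
$L_+'=\lambda F_+'$ of \cite{Myrikova}. The Legendre transform of $\mathcal F_+$
considered there takes the value $\Phi(\lambda)/\lambda$ at the point $1/\lambda$.

\section{Examples for the disc and the square}

If $\Omega$ is the Euclidean unit disc, then $K=\Omega$ and
$\Phi(\lambda)=2\pi(\lambda-\sqrt{\lambda^2-1})$ for $\lambda>1$. So
\eqref{eq:iso} is the classical hyperbolic inequality
\[
\Len_+(\gamma)\ge\min_{\lambda>1}
\Bigl((A+2\pi)\lambda-2\pi\sqrt{\lambda^2-1}\Bigr)=\sqrt{A^2+4\pi A}.
\]

If $\Omega=\{|\xi|+|\eta|\le1\}$, then $K=[-1,1]^2$, and the optimal contours are
the squares with horizontal and vertical sides. For $\lambda>1$ we get
\[
\Phi(\lambda)=2\ln\frac{\lambda+1}{\lambda-1},\qquad
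F_+(\lambda)=\frac4{\lambda^2-1},\qquad
L_+(\lambda)=\frac{4\lambda}{\lambda^2-1}+2\ln\frac{\lambda+1}{\lambda-1},
\]
in agreement with \cite{Myrikova}.

\end{document}
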